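# A short proof of the deep quench optimality conditions for a tumor growth model with double obstacle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Signori's first-order necessary conditions for the optimal control of a Cahn–Hilliard type tumor growth model with double obstacle potential. The state system and its adjoint have the same triangular form, so one energy estimate and one existence lemma serve for both. The control-to-state map is never differentiated, and no result about the model is quoted. The proof also gives a rate for the approximating optimal controls.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and $Q=\Omega\times(0,T)$. We consider
$$
\begin{aligned}
\alpha\partial_t\mu+\partial_t\varphi-\Delta\mu&=P(\varphi)(\sigma-\mu),\\
\beta\partial_t\varphi-\Delta\varphi+\xi&=\mu-\pi(\varphi),\\
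\partial_t\sigma-\Delta\sigma&=-P(\varphi)(\sigma-\mu)+u,
\end{aligned}\tag{1}
$$
with homogeneous Neumann conditions, control $u$, and $\xi\in\partial I_{[-1,1]}(\varphi)$. Signori [13] derived necessary conditions for the associated tracking problem. He used the logarithmic "deep quench" approximation of [4] and Barbu's adapted cost functional [2].

**Previous proofs.** The known proof has three layers.

1. Well-posedness is taken from [5, 6]. It rests on Yosida regularization, a Galerkin scheme and a dual-norm uniqueness estimate.
2. The logarithmic problem is taken from [12]. That paper proves separation from $\pm1$, two continuous dependence theorems, well-posedness of the linearized system, Fréchet differentiability of the control-to-state map, and well-posedness of the adjoint system.
3. The paper [13] adds five uniform state estimates, a compactness argument identifying the limit inclusion, a liminf–limsup argument for the adapted controls, and five uniform adjoint estimates.

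Colli, Signori and Sprekels [9] later treated a variant with chemotaxis and sparsity. They import a differentiability theorem going back to [15], and they assume that $\varphi(0)$ lies in $H^2(\Omega)$ and is separated from $\pm1$. Recent work on a related model [8] also passes through the linearized system and Fréchet differentiability. I know of no earlier proof of Signori's theorem that avoids this route.

**What is new.** We prove the whole theorem, replacing all three layers. There are three simplifications.

- The state and adjoint systems are handled by the same two lemmas. Lemma 1 is the only energy computation made for a coupled system.
- One stability inequality, (12), gives uniqueness, weak continuity, Lipschitz continuity and the deep quench limit. We never pass to the limit in the inclusion, and the convergence of the adapted controls takes one line.
- The cost is expanded directly against the adjoint state. This removes the linearized problem, the higher-order continuous dependence theorem and the differentiability theorem.

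The rate (4) is a by-product that is not in [13].

**Credit.** The individual devices have precedents. Weighted energies for triangular parabolic systems are classical. For Brezis's regularity theorem combined with a compact fixed point argument, see [1]. An estimate like (12), based on the same convexity inequality, appears for a Caginalp system in [7]. Differentiating a cost using only Lipschitz continuity of the state is the classical increment method; see [11] for a PDE version. The separation lemma follows the outline in [12], and the slackness identities are those of [13].

## 2. The theorem

Let $H=L^2(\Omega)$, with norm $\|\cdot\|$, and let $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_\nu v=0\}$. Write $\|\cdot\|_Q$ for the norm of $L^2(Q)$. Set
$$
\begin{gathered}
X=C([0,T];H)\cap L^2(0,T;V),\qquad Y=H^1(0,T;H)\cap L^2(0,T;W),\\
\mathcal W_0=\{\psi\in H^1(0,T;V^*)\cap L^2(0,T;V):\psi(0)=0\}.
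\end{gathered}
$$
We use the same symbols for vector-valued functions. The embeddings $V\subset L^6(\Omega)$, $Y\subset C([0,T];V)$ and $\mathcal W_0\subset X$ are continuous, and $Y\subset X$ is compact [14]. In particular, weak convergence in $Y$ implies weak-star convergence in $L^\infty(0,T;V)$.

**Assumptions.** All of the following hold under the hypotheses of [13].

- $\alpha,\beta>0$ and $b_0,\dots,b_4\ge0$.
- $P,\pi\in C^2(\mathbb R)$ are Lipschitz, and $P$ is bounded.
- $\varphi_Q,\sigma_Q\in L^2(Q)$ and $\varphi_\Omega,\sigma_\Omega\in V$.
- $U=\{u\in L^2(Q):u_*\le u\le u^*\}$, where $u_*\le u^*$ belong to $L^\infty(Q)$.
- $y^0=(\mu^0,\varphi^0,\sigma^0)\in V^3$ and $|\varphi^0|\le1$.

As in [13], we are given numbers $\varepsilon_n=g(\gamma_n)>0$ tending to $0$, and initial data
$$
y_n^0=(\mu_n^0,\varphi_n^0,\sigma_n^0)\in(V\cap L^\infty(\Omega))\times W\times V,\qquad \|\varphi_n^0\|_{L^\infty}<1,\qquad y_n^0\to y^0\ \text{in }V^3.
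$$
The index $n=\infty$ denotes the obstacle problem, with $\varepsilon_\infty=0$ and $y_\infty^0=y^0$. Let
$$
h(s)=(1+s)\ln(1+s)+(1-s)\ln(1-s)\in[0,2\ln2],\qquad |s|\le1.
$$
Put $h_n=\varepsilon_nh$ on $[-1,1]$ and $h_n=+\infty$ elsewhere, so that $h_\infty=I_{[-1,1]}$.

A *state* $y=(\mu,\varphi,\sigma)=S_n(u)$ is a solution $y\in Y$ of (1) with $y(0)=y_n^0$, $\xi\in L^2(Q)$ and $\xi\in\partial h_n(\varphi)$ a.e. For finite $n$, the inclusion means $|\varphi|<1$ and $\xi=\varepsilon_nh'(\varphi)$. The cost is
$$
\begin{aligned}
J_n(u)={}&\tfrac{b_1}2\|\varphi-\varphi_Q\|_Q^2+\tfrac{b_2}2\|\varphi(T)-\varphi_\Omega\|^2\\
&+\tfrac{b_3}2\|\sigma-\sigma_Q\|_Q^2+\tfrac{b_4}2\|\sigma(T)-\sigma_\Omega\|^2+\tfrac{b_0}2\|u\|_Q^2 .
\end{aligned}\tag{2}
$$
For finite $n$, the *adjoint system* at $y$ is
$$
-\alpha\partial_tp-\Delta p+q+P(\varphi)(p-r)=0,\qquad p(T)=0,\tag{3a}
$$
$$
\begin{gathered}
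-\partial_t(p-\beta q)+\Delta q-\varepsilon_nh''(\varphi)q-\pi'(\varphi)q+P'(\varphi)(\sigma-\mu)(r-p)=b_1(\varphi-\varphi_Q),\\
(p-\beta q)(T)=b_2(\varphi(T)-\varphi_\Omega),
\end{gathered}\tag{3b}
$$
$$
-\partial_tr-\Delta r+P(\varphi)(r-p)=b_3(\sigma-\sigma_Q),\qquad r(T)=b_4(\sigma(T)-\sigma_\Omega).\tag{3c}
$$

Constants $C$ are independent of $n$ and of the controls. Constants $C_n$ may depend on $n$, but not on the controls.

**Theorem.** *The states exist and are unique, and $J_\infty$ has a minimizer on $U$. Let $\bar u$ be any minimizer, and let $\bar y=(\bar\mu,\bar\varphi,\bar\sigma)=S_\infty(\bar u)$.*

**(i)** *For each finite $n$, the adapted cost $\widetilde J_n(u)=J_n(u)+\frac12\|u-\bar u\|_Q^2$ has a minimizer $u_n\in U$. For any choice of these minimizers,*
$$
\|u_n-\bar u\|_Q^2+|\widetilde J_n(u_n)-J_\infty(\bar u)|\le C\omega_n,\qquad \omega_n:=\varepsilon_n^{1/2}+\|y_n^0-y^0\|\to0.\tag{4}
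$$
*Moreover, $y_n=(\mu_n,\varphi_n,\sigma_n)=S_n(u_n)$ converges to $\bar y$ strongly in $X$ and weakly in $Y$.*

**(ii)** *System (3) at $y_n$ has a unique solution $(p_n,q_n,r_n)\in Y$. With $\lambda_n=\varepsilon_nh''(\varphi_n)q_n$,*
$$
\|p_n\|_Y+\|r_n\|_Y+\|q_n\|_X+\|\partial_tq_n\|_{\mathcal W_0^*}+\|\lambda_n\|_{\mathcal W_0^*}\le C.\tag{5}
$$
*Every subsequence has a further subsequence along which $(p_n,r_n)\rightharpoonup(p,r)$ in $Y$, $q_n\to q$ weakly-star in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and $\lambda_n\rightharpoonup\lambda$ in $\mathcal W_0^*$. The limits satisfy*
$$
\int_Q(r+b_0\bar u)(v-\bar u)\ge0\qquad\text{for all }v\in U.\tag{6}
$$
*They also satisfy (3a) and (3c) at $\bar y$, and, for all $\psi\in\mathcal W_0$,*
$$
\begin{aligned}
&\int_0^T\langle\partial_t\psi,p-\beta q\rangle-\langle\lambda,\psi\rangle-\int_Q\nabla q\cdot\nabla\psi-\int_Q\pi'(\bar\varphi)q\psi+\int_QP'(\bar\varphi)(\bar\sigma-\bar\mu)(r-p)\psi\\
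&\qquad=b_1\int_Q(\bar\varphi-\varphi_Q)\psi+b_2\int_\Omega(\bar\varphi(T)-\varphi_\Omega)\psi(T).
\end{aligned}\tag{7}
$$

**(iii)** *Along the whole sequence, and for every $\Phi\in L^2(Q)$,*
$$
\liminf_{n\to\infty}\int_Q\lambda_nq_n\ge0,\qquad \int_Q\lambda_n(1-\varphi_n^2)\Phi=2\varepsilon_n\int_Qq_n\Phi\to0.
$$

This contains the main theorem of [13], together with its theorems on existence, approximation and adjoint bounds.

*Two misprints.* The arXiv text of [13] prints $\pi''$ for $\pi'$ in the adjoint equation, and a plus sign before the gradient term in (7). Our coefficient agrees with its linearized system, and our sign agrees with its strong adjoint equation. The identity as printed also follows from (7), on adding to $\lambda$ the bounded functional
$$
\psi\mapsto\int_Q\big(2\nabla q\cdot\nabla\psi+(\pi'-\pi'')(\bar\varphi)q\psi\big).
$$

## 3. Triangular systems

Besides the embeddings above and Schauder's theorem, we use two textbook facts about scalar equations.

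**(A)** Let $b>0$, and let $j:\mathbb R\to[0,\infty]$ be convex and lower semicontinuous with $j(0)=0$. Let $f\in L^2(Q)$ and $w^0\in V$, with $j(w^0)\in L^1(\Omega)$. Then
$$
b\partial_tw-\Delta w+\zeta=f,\qquad\zeta\in\partial j(w),\qquad w(0)=w^0
$$
has a unique solution $(w,\zeta)\in Y\times L^2(Q)$. With $C$ depending only on $b,\Omega,T$,
$$
\|w(t)\|_V^2+\int_0^t\big(\|\partial_tw\|^2+\|w\|_W^2\big)\le C\Big(\|w^0\|_V^2+\int_\Omega j(w^0)+\int_0^t\|f\|^2\Big).\tag{A1}
$$
If also $f\in H^1(0,T;H)$, $w^0\in W$, and some $\zeta^0\in H$ satisfies $\zeta^0\in\partial j(w^0)$, then
$$
b\|\partial_tw\|_{L^\infty(0,T;H)}\le\|f(0)+\Delta w^0-\zeta^0\|+\|\partial_tf\|_{L^1(0,T;H)}.\tag{A2}
$$
This is the standard theory of the gradient flow of $\int_\Omega(\frac12|\nabla w|^2+j(w))$; see [3], in particular Proposition 2.17, Théorème 3.6 and Proposition 3.3. The constant in (A1) is independent of $j$ because it comes from the energy identity and the inequality $-\int_\Omega\zeta\Delta w\ge0$.

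**(B)** The Neumann heat semigroup is a contraction on $L^\infty(\Omega)$, and $\|e^{t\Delta}v\|_{L^\infty}\le C(1+t^{-3/4})\|v\|$; see [10, §2.4].

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$. System (1) reads
$$
M\partial_ty-\Delta y+\xi e_2=F(y)+ue_3,\tag{8}
$$
where
$$
M=\begin{pmatrix}\alpha&1&0\\0&\beta&0\\0&0&1\end{pmatrix},\qquad
F(y)=\begin{pmatrix}P(\varphi)(\sigma-\mu)\\ \mu-\pi(\varphi)\\-P(\varphi)(\sigma-\mu)\end{pmatrix}.
$$
With $z=(p,-q,r)$ and $a=\varepsilon_nh''(\varphi)\ge0$, system (3) reads
$$
-M^\top\partial_tz-\Delta z+az_2e_2=F'(y)^\top z+\ell(y),\qquad M^\top z(T)=\ell_T(y),\tag{9}
$$
where
$$
\begin{aligned}
\ell(y)&=\big(0,\ b_1(\varphi-\varphi_Q),\ b_3(\sigma-\sigma_Q)\big),\\
\ell_T(y)&=\big(0,\ b_2(\varphi(T)-\varphi_\Omega),\ b_4(\sigma(T)-\sigma_\Omega)\big).
\end{aligned}
$$
After time reversal, (9) has the same form as (8), with $M^\top$ in place of $M$. In the next two lemmas, $N$ is either $M$ or $M^\top$, and $C_L$ depends only on $L,\alpha,\beta,\Omega,T$.

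**Lemma 1 (energy estimate).** *Let $w\in Y$, $\zeta\in L^2(Q)$, $k\in L^2(0,T)$ and $L,\delta\ge0$. Suppose that*
$$
\|N\partial_tw-\Delta w+\zeta e_2\|\le k+L\|w\|_V\ \text{ a.e. in }(0,T),\qquad \zeta w_2\ge-\delta\ \text{ a.e. in }Q.
$$
*Then $\|w\|_X^2\le C_L\big(\|w(0)\|^2+\int_0^Tk^2+\delta\big)$.*

*Proof.* Define a linear map $E$ and a positive definite quadratic form $\mathcal E$ on $\mathbb R^3$ by
$$
\begin{array}{lll}
N=M:&Ew=(\alpha w_1+w_2,\ w_2/\alpha,\ w_3),&\mathcal E(w)=(\alpha w_1+w_2)^2+\frac\beta\alpha w_2^2+w_3^2,\\[3pt]
N=M^\top:&Ew=(w_1/\alpha-w_2,\ \alpha w_2,\ w_3),&\mathcal E(w)=w_1^2+\alpha\beta w_2^2+w_3^2.
\end{array}
$$
In both cases $N\partial_tw\cdot Ew=\frac12\partial_t\mathcal E(w)$, and $(Ew)_2$ is a positive multiple of $w_2$. Also, for some $c>0$ and all $\eta\in\mathbb R^3$,
$$
\eta\cdot E\eta=\alpha^{\pm1}\eta_1^2\pm\eta_1\eta_2+\alpha^{\mp1}\eta_2^2+\eta_3^2\ge c|\eta|^2.
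$$
Testing with $Ew$ therefore gives
$$
\frac12\frac d{dt}\int_\Omega\mathcal E(w)+c\|\nabla w\|^2\le C\delta+C\big(k+L\|w\|_V\big)\|w\|.
$$
Young's inequality and Gronwall's lemma finish the proof. ∎

**Lemma 2 (existence).** *Let $j$ be as in (A), and let $w^0\in V^3$ with $j(w_2^0)\in L^1(\Omega)$. Let $G:L^2(0,T;V^3)\to L^2(Q)^3$ be continuous, with $\|G(v)(t)\|\le k(t)+L\|v(t)\|_V$ for a fixed $k\in L^2(0,T)$. Then*
$$
N\partial_tw-\Delta w+\zeta e_2=G(w),\qquad\zeta\in\partial j(w_2),\qquad w(0)=w^0
$$
*has a solution $(w,\zeta)\in Y\times L^2(Q)$ with*
$$
\|w\|_Y^2\le C_L\kappa,\qquad\kappa:=\|w^0\|_V^2+\int_\Omega j(w_2^0)+\int_0^Tk^2.
$$

*Proof.* Given $v$, let $w=\mathcal Tv$ solve the system with right-hand side $G(v)$. Since $N$ is triangular, (A) solves it one row at a time: in the order $2,1,3$ for $M$, and $1,2,3$ for $M^\top$. The off-diagonal time derivative is a forcing term already controlled by (A1). Hence, for some $\Lambda=C_L$,
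$$
\|w(t)\|_V^2+\int_0^t\big(\|\partial_tw\|^2+\|w\|_W^2\big)\le\Lambda\Big(\kappa+\int_0^t\|v\|_V^2\Big).
$$
So $\mathcal T$ maps the closed convex set
$$
\{v\in L^2(0,T;V^3):\|v(t)\|_V^2\le\Lambda\kappa e^{\Lambda t}\text{ a.e.}\}
$$
into itself. The image is bounded in $Y$, hence relatively compact. The map $\mathcal T$ is continuous, because Lemma 1 and the monotonicity of $\partial j$ give $\|\mathcal Tv-\mathcal T\hat v\|_X\le C\|G(v)-G(\hat v)\|_Q$. Schauder's theorem gives a fixed point, which satisfies the stated bound. ∎

## 4. The states

The assumptions on $P$ and $\pi$ give, for $y,\hat y\in\mathbb R^3$,
$$
\begin{gathered}
|F(y)|+|F'(y)|\le C(1+|y|),\qquad|F(y)-F(\hat y)|\le C(1+|y|)|y-\hat y|,\\
|F''(y)|\le C(1+|y|)\quad\text{if }|y_2|\le1.
\end{gathered}\tag{10}
$$
Being continuous with linear growth, $F$ and $F'$ act continuously on $L^2(Q)$. If $y$ ranges in a bounded subset of $V^3$, the embedding $V\subset L^4(\Omega)$ gives
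$$
\|F(y)-F(\hat y)\|\le C\|y-\hat y\|_V,\qquad\|F'(y)^\top z\|\le C\|z\|_V\qquad(\hat y,z\in V^3).\tag{11}
$$

For $f\in L^2(Q)$, let $\rho=Kf\in Y$ solve $\partial_t\rho-\Delta\rho=f$ with $\rho(0)=0$. The linear operator $K:L^2(Q)\to X$ is compact.

**Lemma 3 (stability).** *For $n\le\infty$ and $u\in U$, the state $S_n(u)$ exists, is unique, and satisfies $\|S_n(u)\|_Y\le C$. For $m,n\le\infty$ and $u,v\in U$,*
$$
\|S_n(u)-S_m(v)\|_X\le C\big(\|K(u-v)\|_X+\|y_n^0-y_m^0\|+|\varepsilon_n-\varepsilon_m|^{1/2}\big).\tag{12}
$$

*Proof.* Apply Lemma 2 with $N=M$, $j=h_n$ and $G(y)=F(y)+ue_3$. Since $h_n(\varphi_n^0)\le2\varepsilon_n\ln2$, it gives a state $y$ with $\|y\|_Y\le C$.

Let $\hat y$, with selection $\hat\xi$, be any state for $(m,v)$. Put $\rho=K(u-v)$ and $w=y-\hat y-\rho e_3$. Since $Me_3=e_3$,
$$
M\partial_tw-\Delta w+(\xi-\hat\xi)e_2=F(y)-F(\hat y).
$$
By (11), the right-hand side has norm at most $C\|\rho\|_V+C\|w\|_V$. Adding the two subgradient inequalities gives
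$$
(\xi-\hat\xi)(\varphi-\hat\varphi)\ge(\varepsilon_n-\varepsilon_m)\big(h(\varphi)-h(\hat\varphi)\big)\ge-2\ln2\,|\varepsilon_n-\varepsilon_m|.
$$
Lemma 1 now bounds $\|y-\hat y\|_X$ by the right-hand side of (12). Taking $(m,v)=(n,u)$ gives uniqueness. ∎

**Lemma 4 (separation).** *For each finite $n$ there is $\theta_n<1$ such that every state $S_n(u)$, $u\in U$, satisfies $|\varphi|\le\theta_n$.*

*Proof.* The forcing $f=\mu-\pi(\varphi)$ in the second equation of (1) is bounded in $H^1(0,T;H)$. Also $\varphi_n^0\in W$ and $h'(\varphi_n^0)\in L^\infty(\Omega)$. So (A2) gives $\|\partial_t\varphi\|_{L^\infty(0,T;H)}\le C_n$.

By the first equation, $\alpha\partial_t\mu-\Delta\mu$ is then bounded by $C_n$ in $L^\infty(0,T;H)$. Duhamel's formula and (B) give
$$
\|\mu(t)\|_{L^\infty}\le\|\mu_n^0\|_{L^\infty}+C_n\int_0^t(1+s^{-3/4})\,ds.
$$
Hence $|f|\le C_n$ in $Q$.

Since $h'(s)\to\infty$ as $s\uparrow1$, we can choose $\theta_n\in[\|\varphi_n^0\|_{L^\infty},1)$ with $\varepsilon_nh'(\theta_n)\ge C_n$. Testing the second equation with $(\varphi-\theta_n)^+$ gives
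$$
\frac\beta2\frac d{dt}\|(\varphi-\theta_n)^+\|^2\le\int_\Omega\big(f-\varepsilon_nh'(\varphi)\big)(\varphi-\theta_n)^+\le0.
$$
Thus $\varphi\le\theta_n$. Since $h'$ is odd, the lower bound follows in the same way. ∎

## 5. The adjoint and the increment of the cost

**Lemma 5.** *Let $n$ be finite, $u\in U$ and $y=S_n(u)$. Then (3) has a unique solution in $Y$, and*
$$
\|p\|_Y+\|q\|_X+\|r\|_Y\le C.\tag{13}
$$
*For every $v\in U$,*
$$
\Big|J_n(v)-J_n(u)-\int_Q(r+b_0u)(v-u)\Big|\le C_n\|v-u\|_Q^2.\tag{14}
$$

*Proof.* Reverse time in (9). By Lemma 3, $\ell(y)$ is bounded in $L^2(Q)$ and $\ell_T(y)$ is bounded in $V^3$. By Lemma 4, $0\le a\le C_n$. In view of (11), Lemma 2 applies with
$$
N=M^\top,\qquad j=0,\qquad G(z)=F'(y)^\top z-az_2e_2+\ell(y).
$$
It gives a solution $z\in Y$.

Now apply Lemma 1 with $\zeta=az_2$ and $\delta=0$. Only the sign of $a$ is used, so $\|z\|_X\le C$ uniformly in $n$. The same lemma, applied to a difference of two solutions, gives uniqueness. Equations (3a) and (3c) are then backward heat equations with forcing bounded in $L^2(Q)$ and final data bounded in $V$. So (A1) gives (13).

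To prove (14), put $\hat y=S_n(v)$ and $d=\hat y-y$. Then $d(0)=0$, and $\|d\|_X\le C\|v-u\|_Q$ by (12). Subtracting the two state equations gives
$$
M\partial_td-\Delta d+ad_2e_2-F'(y)d=(v-u)e_3+R,\tag{15}
$$
where
$$
R=F(\hat y)-F(y)-F'(y)d-\varepsilon_n\big[h'(\hat\varphi)-h'(\varphi)-h''(\varphi)d_2\big]e_2.
$$
Taylor's formula, (10) and Lemma 4 give $|R|\le C_n(1+|y|+|\hat y|)|d|^2$. By Hölder's inequality with exponents $6,3,2$,
$$
\Big|\int_QR\cdot z\Big|\le C_n\int_0^T\big(1+\|y\|_{L^6}+\|\hat y\|_{L^6}\big)\|d\|_{L^6}^2\|z\|\le C_n\|d\|_X^2.
$$
Multiply (15) by $z$, integrate by parts, and use (9):
$$
\int_Q\ell(y)\cdot d+\int_\Omega\ell_T(y)\cdot d(T)=\int_Qr(v-u)+\int_QR\cdot z.
$$
Expanding the squares in (2) shows that the left-hand side equals
$$
J_n(v)-J_n(u)-b_0\int_Qu(v-u)+O\big(\|d\|_X^2+\|v-u\|_Q^2\big).
$$
This proves (14). ∎

## 6. Proof of the theorem

**Minimizers.** Since $K$ is compact, (12) shows that $S_n$ maps weakly convergent sequences in $U\subset L^2(Q)$ to strongly convergent sequences in $X$. Hence $J_n$ is weakly sequentially lower semicontinuous for every $n\le\infty$, and so is $\widetilde J_n$. They attain their minima because $U$ is weakly compact.

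**Part (i).** The tracking terms in (2) are Lipschitz on bounded subsets of $X$. So (12) gives $\delta_n:=\sup_U|J_n-J_\infty|\le C\omega_n$. By the minimality of $\bar u$ and of $u_n$,
$$
J_\infty(\bar u)-\delta_n+\tfrac12\|u_n-\bar u\|_Q^2\le\widetilde J_n(u_n)\le J_n(\bar u)\le J_\infty(\bar u)+\delta_n.
$$
This proves (4). By (12), $y_n\to\bar y$ in $X$. The sequence is bounded in $Y$, so it also converges weakly there.

**Part (ii).** Lemma 5 gives $z_n=(p_n,-q_n,r_n)$ and the first three bounds in (5). By (11), $F'(y_n)^\top z_n$ is bounded in $L^2(Q)$. Testing the second row of (9) with $\psi\in\mathcal W_0$ gives
$$
\begin{aligned}
\int_Q\lambda_n\psi={}&\int_0^T\langle\partial_t\psi,p_n-\beta q_n\rangle-\int_Q\nabla q_n\cdot\nabla\psi\\
&-\int_Q\big(F'(y_n)^\top z_n+\ell(y_n)\big)_2\,\psi-b_2\int_\Omega(\varphi_n(T)-\varphi_\Omega)\psi(T).
\end{aligned}\tag{16}
$$
Integration by parts also gives
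$$
\int_Q\partial_tq_n\,\psi=\int_\Omega q_n(T)\psi(T)-\int_0^T\langle\partial_t\psi,q_n\rangle.
$$
Both right-hand sides are bounded by $C\|\psi\|_{\mathcal W_0}$, which completes (5). Weak compactness now gives the asserted subsequences. Fix one, and put $z=(p,-q,r)$.

We have $F'(y_n)\to F'(\bar y)$ strongly and $z_n\rightharpoonup z$ weakly in $L^2(Q)$. Hence $F'(y_n)^\top z_n\rightharpoonup F'(\bar y)^\top z$ in $L^1(Q)$. This sequence is bounded in $L^2(Q)$, so it converges weakly there too. All other terms in (3a), (3c) and (16), including the final conditions, are continuous and affine in the converging variables. Passing to the limit gives (3a) and (3c) at $\bar y$, and (7).

Finally, fix $n$ and $v\in U$. Apply (14) to the inequality $\widetilde J_n(u_n+s(v-u_n))\ge\widetilde J_n(u_n)$, divide by $s$, and let $s\downarrow0$. The term containing $C_n$ vanishes, leaving
$$
\int_Q\big(r_n+b_0u_n+u_n-\bar u\big)(v-u_n)\ge0.
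$$
Since $u_n\to\bar u$ strongly and $r_n\rightharpoonup r$ weakly in $L^2(Q)$, we obtain (6).

**Part (iii).** Since $h''(s)=2/(1-s^2)$, we have $\lambda_nq_n\ge0$ and $\lambda_n(1-\varphi_n^2)=2\varepsilon_nq_n$ almost everywhere. By (5), $\|2\varepsilon_nq_n\|_X\le C\varepsilon_n\to0$. ∎

## References

1. W. Arendt, D. Hauer, Maximal $L^2$-regularity in nonlinear gradient systems and perturbations of sublinear growth, *Pure Appl. Anal.* 2 (2020), 23–34.
2. V. Barbu, Necessary conditions for nonconvex distributed control problems governed by elliptic variational inequalities, *J. Math. Anal. Appl.* 80 (1981), 566–597.
3. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
4. P. Colli, M. H. Farshbaf-Shaker, J. Sprekels, A deep quench approach to the optimal control of an Allen–Cahn equation with dynamic boundary conditions and double obstacles, *Appl. Math. Optim.* 71 (2015), 1–24.
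5. P. Colli, G. Gilardi, D. Hilhorst, On a Cahn–Hilliard type phase field system related to tumor growth, *Discrete Contin. Dyn. Syst.* 35 (2015), 2423–2442.
6. P. Colli, G. Gilardi, E. Rocca, J. Sprekels, Vanishing viscosities and error estimate for a Cahn–Hilliard type phase field system related to tumor growth, *Nonlinear Anal. Real World Appl.* 26 (2015), 93–108.
7. P. Colli, G. Gilardi, A. Signori, J. Sprekels, Optimal control of a nonconserved phase field model of Caginalp type with thermal memory and double obstacle potential, arXiv:2207.00375.
8. P. Colli, E. Rocca, J. Sprekels, Optimal control of a tumor growth model with hyperbolic relaxation of the chemical potential, arXiv:2603.14960.
9. P. Colli, A. Signori, J. Sprekels, Optimal control problems with sparsity for tumor growth models involving variational inequalities, *J. Optim. Theory Appl.* 194 (2022), 25–58; arXiv:2104.09814.
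10. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
11. K. Ito, K. Kunisch, G. H. Peichl, Variational approach to shape derivatives, *ESAIM Control Optim. Calc. Var.* 14 (2008), 517–539.
12. A. Signori, Optimal distributed control of an extended model of tumor growth with logarithmic potential, *Appl. Math. Optim.* 82 (2020), 517–549; arXiv:1809.06834.
13. A. Signori, Optimality conditions for an extended tumor growth model with double obstacle potential via deep quench approach, *Evol. Equ. Control Theory* 9 (2020), 193–217; arXiv:1811.08626.
14. J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987), 65–96.
15. J. Sprekels, F. Tröltzsch, Sparse optimal control of a phase field system with singular potentials arising in the modeling of tumor growth, arXiv:2005.02784.
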